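\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A transference principle for the singular values of matrix sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any matrices $A_1,\ldots,A_m$ can be replaced by diagonal matrices
$D_1,\ldots,D_m$ with the same singular values so that
$\sigma_{2k-1}(\sum A_i)\le 3\,\sigma_k(\sum D_i)$ for all $k$, whatever the
number and size of the matrices. Triangle inequalities for vectors therefore
pass to singular values, up to universal constants, without any convexity or
concavity assumption. We also prove a lower bound for positive summands and a
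two-sided bound of Mirsky type.
\end{abstract}

For an $n\times n$ complex matrix $A$, let $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$
be its singular values, with $\sigma_k(A)=0$ for $k>n$. A \emph{diagonal form}
of $A$ is a diagonal matrix with entries $\sigma_1(A),\ldots,\sigma_n(A)$ in
some order. Our main theorem compares an arbitrary sum with a sum of diagonal
forms.

\begin{theorem}\label{th:main}
Any $n\times n$ complex matrices $A_1,\ldots,A_m$ have diagonal forms
$D_1,\ldots,D_m$ such that
\begin{equation}\label{eq:main}
\sigma_{2k-1}(A_1+\cdots+A_m)\le 3\,\sigma_k(D_1+\cdots+D_m)
\qquad\text{for all }k\ge1.
\end{equation}
More generally, for each integer $d\ge2$ they have diagonal forms such that
\begin{equation}\label{eq:maind}
\sigma_{d(k-1)+1}\Big(\sum_i A_i\Big)\le
\Big(1+\frac{d}{d-1}\Big)\,\sigma_k\Big(\sum_i D_i\Big)
\qquad\text{for all }k\ge1.
\end{equation}
\end{theorem}

One choice of the $D_i$ serves all $k$, and nothing depends on $m$ or $n$.
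By comparison, Weyl's inequality
$\sigma_{m(k-1)+1}(\sum A_i)\le\sum\sigma_k(A_i)$ dilates the index by the
number of summands. Some dilation is unavoidable, and the constant in
\eqref{eq:maind} cannot be lowered below $d/(d-1)$.

The question behind the theorem is which inequalities for vectors remain true
for singular values. For symmetric norms it is answered by the theorems of von
Neumann, Ky Fan and Mirsky \cite{Bh,M}. Outside the convex setting, the main
results concern concave functions $f:\R_+\to\R_+$ with $f(0)=0$. The inequalities
\begin{equation}\label{eq:concave}
\sum_{k=1}^K f\Big(\sigma_k\Big(\sum_i A_i\Big)\Big)
\le\sum_i\sum_{k=1}^K f(\sigma_k(A_i))
\end{equation}
come from the work of Rotfel'd, Thompson, Uchiyama and Bourin \cite{R,T,U,BU}.
Audenaert \cite{A} strengthened them to an $f$-version of Mirsky's inequalities,
settling a conjecture that arose in low-rank matrix recovery.
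Theorem \ref{th:main} gives up their sharp constant, and in exchange applies to
every increasing function of the singular values. We show in
Section \ref{sec:limits} that it cannot be deduced from \eqref{eq:concave}, with
any constants.

The possible spectra of a sum are described exactly by Horn's inequalities
\cite{Kl,KT}, but that description does not tell us how far they can be from
the spectra of commuting sums. Theorem \ref{th:main} is one answer, and our
method gives two more. Call $D_1,\ldots,D_m$ a \emph{commuting model} of the
Hermitian matrices $A_1,\ldots,A_m$ if each $D_i$ is unitarily similar to $A_i$,
and the $D_i$ commute with each other and with $\sum A_i$.

\begin{theorem}\label{th:lower}
Any positive semidefinite $A_1,\ldots,A_m$ have a commuting model with
$\sum_i D_i\le4\sum_i A_i$.
\end{theorem}

For Hermitian $A$ with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$, put
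$\spr A=\diag(\lambda_k-\lambda_{n+1-k})_{k=1}^n$.

\begin{theorem}\label{th:two}
\textup{(a)} Any Hermitian $A_1,\ldots,A_m$ have a commuting model such that,
for all $r\le n$,
\[
\sum_{k=1}^r\sigma_k\Big(\sum_iA_i-\sum_iD_i\Big)
\le\sum_{k=1}^r\sigma_k(\spr A_1\oplus\cdots\oplus\spr A_m).
\]
\textup{(b)} For arbitrary $A_1,\ldots,A_m$ there are real diagonal $D_i$ with
the same singular values as $A_i$ such that, for all
$1\le k_1<\cdots<k_r\le n$,
\[
\sum_{l=1}^r\Big|\sigma_{k_l}\Big(\sum_iA_i\Big)
-\sigma_{k_l}\Big(\sum_iD_i\Big)\Big|
\le3\sum_{k=1}^r\sigma_k(A_1\oplus\cdots\oplus A_m).
\]
\end{theorem}

In particular, every solution of Horn's problem is within
$\max_i(\lambda_1(A_i)-\lambda_n(A_i))$ of a commuting solution in the operator
norm. This bound is sharp.

Theorem \ref{th:main} also has a form for operator ideals. Write $x^*$ for the
non-increasing rearrangement of $|x|$. A \emph{symmetric sequence space} is a
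quasi-normed space $E\subseteq c_0$ in which $y\in E$ and $x^*\le y^*$ imply
$x\in E$ and $\|x\|\le\|y\|$. Let $\kappa$ be a constant with
$\|x+y\|\le\kappa(\|x\|+\|y\|)$ on $E$. The ideal $C_E$ consists of the compact
operators $A$ on $\ell_2$ with $\sigma(A)\in E$, and $\|A\|_E=\|\sigma(A)\|$.

\begin{corollary}\label{cor:ideal}
For $A_1,\ldots,A_m\in C_E$ there are non-negative sequences $x_i$ with
$x_i^*=\sigma(A_i)$ and $\|\sum_iA_i\|_E\le6\kappa\|\sum_ix_i\|$.
Consequently, for all scalars $c_1,\ldots,c_m$,
\[
\sup_{\|x_i\|\le1}\Big\|\sum_ic_ix_i\Big\|
\le\sup_{\|A_i\|_E\le1}\Big\|\sum_ic_iA_i\Big\|_E
\le6\kappa\sup_{\|x_i\|\le1}\Big\|\sum_ic_ix_i\Big\|.
\]
\end{corollary}

In Turpin's terminology \cite{Tu}, $E$ and $C_E$ have the same galb. Every
substitute for the triangle inequality in $E$, such as a $p$-triangle inequality
or the logarithmic one of Stein and Weiss \cite{SW}, thus holds in $C_E$ up to a
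constant. The closest earlier results we know are those of Kalton and Sukochev
\cite{KS}, that $\|\cdot\|_E$ is a norm whenever $E$ is a Banach space, and of
Sukochev \cite{S}, that $C_E$ is complete whenever $E$ is quasi-Banach.

We take from \cite{A} the idea of using the Thompson--Freede (TF) inequalities
\cite{TF} as the sole input from matrix analysis. We read them as saying that a
certain allocation problem has a fractional solution, in which each diagonal
position receives only entries that are small compared with its target.
That solution is then rounded. The rounding along a forest is an idea of
Lenstra, Shmoys and Tardos \cite{LST}. It was used for max-min allocation in
\cite{BD}, and versions for polymatroids appear in \cite{BLMRS}.

Section \ref{sec:tf} states the TF inequalities for many summands and sets up the
allocation problem. Section \ref{sec:round} contains the rounding lemma.
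Theorem \ref{th:main} and its corollary are proved in Section \ref{sec:main},
and the other two theorems in Section \ref{sec:other}.
Section \ref{sec:limits} shows which features of the results are necessary.

\section{The Thompson--Freede inequalities and an allocation rule}\label{sec:tf}

Let $\alpha_i(j)=\sigma_j(A_i)$ and $\gamma(j)=\sigma_j(\sum_iA_i)$. For any
integers $0\le q_i(1)\le\cdots\le q_i(r)$, $i=1,\ldots,m$, we have
\begin{equation}\label{eq:TF}
\sum_{l=1}^r\gamma\Big(l+\sum_{i=1}^mq_i(l)\Big)
\le\sum_{i=1}^m\sum_{l=1}^r\alpha_i\big(l+q_i(l)\big).
\end{equation}
For the eigenvalues of two Hermitian matrices and of their sum, with all indices
at most the dimension, this is the theorem of Thompson and Freede \cite{TF}.
To get singular values, pad the matrices with zeros until their size exceeds all
indices, and apply that theorem to
$\left(\begin{smallmatrix}0&A_i\\A_i^*&0\end{smallmatrix}\right)$.
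The case of $m$ summands follows by induction, treating $A_1+\cdots+A_{m-1}$ as
one summand with shifts $q_1+\cdots+q_{m-1}$. Approximation by operators of
finite rank extends \eqref{eq:TF} to compact operators.

Let $N$ be a finite set. For $x\in\R^N$ and $S\subseteq N$ write
$x(S)=\sum_{k\in S}x(k)$. A set function $\rho$ with $\rho(\emptyset)=0$ is
\emph{submodular} if, for $k\notin S$, the increment $\rho(S\cup\{k\})-\rho(S)$
does not increase as $S$ grows. Equivalently,
$\rho(S\cup T)+\rho(S\cap T)\le\rho(S)+\rho(T)$. Its \emph{base polytope} is
\[
B(\rho)=\{x\in\R^N:\ x(S)\le\rho(S)\text{ for all }S,\quad x(N)=\rho(N)\}.
\]
Each ordering of $N$ defines a \emph{greedy vector}
$v(k)=\rho(P_k\cup\{k\})-\rho(P_k)$, where $P_k$ is the set of predecessors of
$k$. It lies in $B(\rho)$: replacing $P_k$ by $P_k\cap S$ can only increase the
increment, and the new increments for $k\in S$ add up to $\rho(S)$.

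We now attach a submodular function to a non-increasing sequence
$\alpha(1),\alpha(2),\ldots$ of non-negative numbers. Give each $k\in N$ a
\emph{cap} $h_k\ge0$ which only finitely many terms of $\alpha$ exceed. Let the
elements of a set $S\subseteq N$ arrive one at a time. On arrival, $k$ occupies
the smallest unoccupied index $j$ with $\alpha(j)\le h_k$. This is the parking
rule of Konheim and Weiss \cite{KW}.

The set $J(S)$ of occupied indices does not depend on the order of arrival.
To see this, consider two consecutive arrivals, and for each the index it would
occupy if it came first. If these differ, each gets its own in either order.
If they coincide, the two fill that index and the next unoccupied one in either
order. We may therefore define
\begin{equation}\label{eq:rho}
\rho(S)=\sum_{j\in J(S)}\alpha(j).
\end{equation}

\begin{lemma}\label{lem:park}
The function \eqref{eq:rho} is submodular, and has the following properties.
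\begin{enumerate}
\item[\textup{(a)}] Every greedy vector has the form $v(k)=\alpha(j_k)$ with
distinct $j_k$.
\item[\textup{(b)}] Every $x\in B(\rho)$ satisfies $0\le x(k)\le h_k$.
\item[\textup{(c)}] If $S'\subseteq S$, and $j_k$ $(k\in S')$ are distinct
indices with $\alpha(j_k)\le h_k$, then $\rho(S)\ge\sum_{k\in S'}\alpha(j_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increment $\rho(S\cup\{k\})-\rho(S)$ equals $\alpha(j)$, where $j$ is the
index that $k$ occupies when it arrives after $S$. This gives (a). As $S$ grows,
so does $J(S)$, and $j$ cannot decrease. Hence $\rho$ is submodular. For (b),
note that $0\le\rho(N)-\rho(N\setminus\{k\})\le x(k)\le\rho(\{k\})\le h_k$.
For (c), let the elements of $S'$ arrive first, in increasing order of $j_k$.
By induction, each finds $j_k$ unoccupied, and so occupies an index at most $j_k$.
\end{proof}

\section{Rounding in a sum of base polytopes}\label{sec:round}

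In this section $\rho_1,\ldots,\rho_m$ are arbitrary submodular functions on
$N$, and $B=B(\rho_1)+\cdots+B(\rho_m)$. The first lemma is standard and goes
back to Edmonds \cite{E}.

\begin{lemma}\label{lem:frac}
Let $g\in\R^N$. If $g(S)\le\sum_i\rho_i(S)$ for all $S$, then some $x\in B$
satisfies $x\ge g$. If $g(S)\ge\sum_i(\rho_i(N)-\rho_i(N\setminus S))$ for all
$S$, then some $x\in B$ satisfies $x\le g$.
\end{lemma}

\begin{proof}
If the first conclusion fails, separation gives $w\ge0$ with
$\langle w,x\rangle<\langle w,g\rangle$ for all $x\in B$. Order $N$ by
decreasing $w$, and let $x$ be the sum of the corresponding greedy vectors.
Then $x(S)=\sum_i\rho_i(S)\ge g(S)$ for every initial segment $S$. Since $w$ is
a non-negative combination of the indicators of these segments, we have a
contradiction. For the second statement reverse the inequalities, order $N$ by
increasing $w$, and use final segments.
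\end{proof}

The next lemma replaces a point of $B$ by a sum of greedy vectors. In each
coordinate, the error is no larger than that caused by a single summand.

\begin{lemma}\label{lem:round}
Every $x\in B$ can be written as $\sum_ix_i$, with $x_i\in B(\rho_i)$, so that
any one of the following can be achieved by a choice of greedy vectors $v_i$ of
$\rho_i$:
\begin{enumerate}
\item[\textup{(a)}] for each $k$, $v_i(k)\ge x_i(k)$ for all but at most one $i$;
\item[\textup{(b)}] for each $k$, $v_i(k)\le x_i(k)$ for all but at most one $i$;
\item[\textup{(c)}] for each $k$,
$\big|\sum_iv_i(k)-x(k)\big|\le\max_i|v_i(k)-x_i(k)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The decompositions $(x_1,\ldots,x_m)$ of $x$ form a polytope. Choose an extreme
point of it. Call $S$ \emph{tight} for $i$ if $x_i(S)=\rho_i(S)$. By
submodularity, the tight sets for $i$ are closed under unions and intersections.
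For each $i$ fix a maximal chain $\emptyset=S_0\subset\cdots\subset S_s=N$ of
tight sets, and call the differences $S_l\setminus S_{l-1}$ the \emph{blocks} of
$i$. Every tight set $S$ is a union of blocks, since otherwise some
$(S\cup S_{l-1})\cap S_l$ would refine the chain.

Form the bipartite graph that joins each element of $N$ to the blocks containing
it, where blocks of different $i$ count as different vertices. We claim that it
is a forest. Suppose that $k_1,T_1,k_2,\ldots,k_r,T_r,k_{r+1}=k_1$ is a cycle.
For each $l$, add $\varepsilon(e_{k_{l+1}}-e_{k_l})$ to the vector $x_i$ to which
$T_l$ belongs. This leaves $\sum_ix_i$ unchanged and keeps all tight sets tight,
so it gives a decomposition of $x$ for small $\varepsilon$ of either sign. The
perturbation is non-zero because distinct blocks of the same $i$ are disjoint.
This contradicts extremality.

Root each tree at an element of $N$. Every block then has a parent element, and
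every element has at most one parent block. To define $v_i$, list the blocks of
$i$ in the order of their chain. The order inside each block is still free, and
it affects only the coordinates in that block. Let $k$ be the parent of the
block $S_l\setminus S_{l-1}$. If we put $k$ first in this block, then
\[
v_i(k)=\rho_i(S_{l-1}\cup\{k\})-x_i(S_{l-1})\ge x_i(k).
\]
If we put it last, then
\[
v_i(k)=x_i(S_l)-\rho_i(S_l\setminus\{k\})\le x_i(k).
\]
Putting every parent first gives (a), and putting every parent last gives (b).

For (c), treat the elements from the roots downwards. When we reach $k$, the
error $v_i(k)-x_i(k)$ from its parent block, if it has one, is already fixed.
Go through the other blocks containing $k$. In each, put $k$ first if the error
accumulated at $k$ is negative, and last otherwise. We always add two numbers
of opposite sign, so the modulus of the accumulated error never exceeds that of
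the largest individual error.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Give the pair $(i,j)$ the \emph{weight} $\alpha_i(j)$. A \emph{bundle} is a set
of pairs containing at most one pair for each $i$. Its weight is the sum of the
weights of its pairs. A bundle is thus a collection of entries that may share a
diagonal position. The theorem reduces to the following statement about sequences.

\begin{theorem}\label{th:bundle}
Let $\alpha_1,\ldots,\alpha_m,\gamma$ be non-increasing sequences tending to zero
and satisfying \eqref{eq:TF}. For an integer $d\ge2$ put
\[
c=1+\frac d{d-1},\qquad t_k=\frac{\gamma(d(k-1)+1)}{c}.
\]
Then for every $K$ there are pairwise disjoint bundles $G_1,\ldots,G_K$ such
that $G_k$ has weight at least $t_k$.
\end{theorem}

To deduce Theorem \ref{th:main}, take $K=n$ and discard all pairs of weight zero.
For $(i,j)\in G_k$, put $\alpha_i(j)$ in position $k$ of $D_i$. Fill the other
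positions of $D_i$ with the remaining singular values of $A_i$. The $k$th
diagonal entry of $\sum_iD_i$ is then at least $t_k$. Since $t_k$ is
non-increasing, $\sigma_k(\sum_iD_i)\ge t_k$, which is \eqref{eq:maind}.

\begin{proof}[Proof of Theorem \ref{th:bundle}]
Targets $t_k=0$ are met by empty bundles, so assume $t_K>0$. Some bundles will
be assembled from light pairs, and the others will consist of one heavy pair.
Put
\[
p_i(k)=\#\{j:\alpha_i(j)>t_k\},\qquad R_k=\sum_ip_i(k).
\]
These numbers are non-decreasing in $k$. The indices of the first kind form a
set $N\subseteq\{1,\ldots,K\}$, defined recursively by
\begin{equation}\label{eq:N}
k\in N\iff b_k+R_k\le d(k-1),
\qquad\text{where }b_k=|N\cap\{1,\ldots,k-1\}|.
\end{equation}

\emph{Indices in $N$.}
Let $\rho_i$ be the function \eqref{eq:rho} on $N$ for the sequence $\alpha_i$
and the caps $h_k=t_k$. Let $S=\{k_1<\cdots<k_r\}\subseteq N$. For fixed $i$, the
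indices $l+p_i(k_l)$ are distinct, and $\alpha_i(l+p_i(k_l))\le t_{k_l}$.
Also $l\le b_{k_l}+1$, so \eqref{eq:N} gives $l+R_{k_l}\le d(k_l-1)+1$.
By Lemma \ref{lem:park}(c) and \eqref{eq:TF},
\[
\sum_i\rho_i(S)\ge\sum_i\sum_{l=1}^r\alpha_i(l+p_i(k_l))
\ge\sum_{l=1}^r\gamma(l+R_{k_l})\ge c\sum_{k\in S}t_k.
\]
Lemma \ref{lem:frac} provides $x\in\sum_iB(\rho_i)$ with $x(k)\ge ct_k$.
Apply Lemma \ref{lem:round}(a). By Lemma \ref{lem:park}(b), the exceptional
summand at $k$ loses at most $t_k$, so $\sum_iv_i(k)\ge(c-1)t_k$.
By Lemma \ref{lem:park}(a), we obtain disjoint bundles $F_k$, $k\in N$, such that
$F_k$ has weight at least $(c-1)t_k$ and each of its pairs has weight at most $t_k$.

List the pairs of $F_k$ by non-increasing weight, and remove those in places
$d,2d,3d,\ldots$. Let $G_k$ be what remains. At most a fraction $1/d$ of the
weight is removed, so $G_k$ has weight at least $(1-1/d)(c-1)t_k=t_k$.

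\emph{Indices outside $N$.}
We treat these in increasing order, giving each a single pair. Let $k\notin N$,
and call a pair \emph{heavy} if its weight exceeds $t_k$. There are $R_k$ heavy
pairs. A bundle $F_l$ with $l>k$ contains none, because $t_l\le t_k$. If one of
the $b_k$ bundles $F_l$ with $l<k$ contains $s$ heavy pairs, they head its list,
and $\lfloor s/d\rfloor\ge(s-(d-1))/d$ of them were removed. The number of heavy
pairs outside $\bigcup_{l\in N}G_l$ is therefore at least
\[
\frac{R_k-(d-1)b_k}{d}>k-1-b_k,
\]
where we used $R_k>d(k-1)-b_k$ from \eqref{eq:N}. The earlier indices outside
$N$ have taken exactly $k-1-b_k$ pairs. So a heavy pair is still available, and
we let $G_k$ consist of it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ideal}]
Apply Theorem \ref{th:bundle} with $d=2$ for every $K$. Let $j^K_i(k)$ be the
index $j$ with $(i,j)\in G_k$, or $\infty$ if there is none, and put
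$\alpha_i(\infty)=0$. Along a subsequence of $K$, every $j^K_i(k)$ converges in
$\mathbb N\cup\{\infty\}$. The finite limits define disjoint bundles
$G_1,G_2,\ldots$. Since $m$ is finite and $\alpha_i(j)\to0$, the weight of $G_k$
is still at least $\gamma(2k-1)/3$.

Define $x_i$ by putting $\alpha_i(j)$ in position $2k-1$ when $(i,j)\in G_k$,
the other terms of $\alpha_i$ in distinct even positions, and zeros elsewhere.
Then $x_i^*=\alpha_i$, and $x=\sum_ix_i$ satisfies
$\gamma(2k)\le\gamma(2k-1)\le3x^*(k)$. Splitting $\gamma$ into its odd and even
parts gives $\|\gamma\|\le6\kappa\|x\|$. Applied to the operators $c_iA_i$, this
proves the right-hand inequality of the corollary. The left-hand one follows by
taking diagonal operators.
\end{proof}

\section{Proofs of Theorems \ref{th:lower} and \ref{th:two}}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Work in an orthonormal basis in which
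$\sum_iA_i=\diag(\gamma(1),\ldots,\gamma(n))$, and let $a_i$ be the diagonal of
$A_i$. Let $\rho_i$ be the function \eqref{eq:rho} on $N=\{1,\ldots,n\}$ for
$\alpha_i$ and the caps $h_k=2\gamma(k)$.

Fix $i$ and $T=\{k_1<\cdots<k_r\}$. Let $\mu_1\ge\cdots\ge\mu_r$ be the
eigenvalues of the principal submatrix of $A_i$ on $T$, and put $\mu_l=0$ for
$l>r$. Interlacing gives $\mu_l\le\alpha_i(l)$, and $A_i\le\diag(\gamma)$ gives
$\mu_l\le\gamma(k_l)$ for $l\le r$. Let $L=\{l\le r:\alpha_i(l)\le2\mu_l\}$.
By Lemma \ref{lem:park}(c), $\rho_i(T)\ge\sum_{l\in L}\alpha_i(l)$. For
$l\notin L$ we have $\alpha_i(l)\le2(\alpha_i(l)-\mu_l)$. Hence
\begin{equation}\label{eq:loss}
\tr A_i-\rho_i(T)\le2\sum_{l=1}^n(\alpha_i(l)-\mu_l)=2a_i(N\setminus T).
\end{equation}
Taking $T=N$ shows that $\rho_i(N)=\tr A_i$. Every greedy vector of $\rho_i$
therefore uses all positive eigenvalues of $A_i$, and is a permutation of
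$\alpha_i(1),\ldots,\alpha_i(n)$.

Sum \eqref{eq:loss} over $i$ and apply the second part of Lemma \ref{lem:frac}
with $g=2\gamma$. We get $x\in\sum_iB(\rho_i)$ with $x\le2\gamma$.
Lemmas \ref{lem:round}(b) and \ref{lem:park}(b) then give greedy vectors with
$\sum_iv_i(k)\le x(k)+h_k\le4\gamma(k)$. Take $D_i=\diag(v_i)$.
\end{proof}

Below, $\prec$ and $\prec_w$ denote majorisation and weak majorisation. We use
the standard facts \cite{Bh} that $x\prec y$ implies $|x|\prec_w|y|$, and that
$\prec_w$ is preserved when vectors are concatenated.

\begin{proof}[Proof of Theorem \ref{th:two}]
(a) Choose an orthonormal basis in which $\sum_iA_i=\diag(x)$. Let $\rho_i(S)$
be the sum of the $|S|$ largest eigenvalues of $A_i$. This function is
submodular, and its greedy vectors are the permutations of the eigenvalues.
By Schur's theorem the diagonal of $A_i$ lies in $B(\rho_i)$. Apply
Lemma \ref{lem:round}(c) to $x$ and put $D_i=\diag(v_i)$.

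The sum of any $r$ of the numbers $|\sum_iv_i(k)-x(k)|$ is at most the sum of
the $r$ largest entries in the concatenation of the vectors $|v_i-x_i|$.
Both $v_i$ and $x_i$ are majorised by the eigenvalues of $A_i$, so $v_i-x_i$ is
majorised by the diagonal of $\spr A_i$. Thus $|v_i-x_i|\prec_w\sigma(\spr A_i)$,
and the claim follows.

(b) Put $w_r=\sum_{k\le r}\sigma_k(\bigoplus_iA_i)$. After multiplying all $A_i$
on the left and right by common unitaries, we may assume $\sum_iA_i=\diag(\gamma)$.
Let $a_i$ be the real part of the diagonal of $A_i$, so that $\sum_ia_i=\gamma$.
Ky Fan's inequality gives $|a_i|\prec_w\alpha_i$. By Lemma \ref{lem:frac} there
is $y_i\prec\alpha_i$ with $y_i\ge|a_i|$.

We first choose signs $\epsilon_i(k)=\pm1$ with
\begin{equation}\label{eq:signs}
\Big|\sum_i\epsilon_i(k)y_i(k)-\gamma(k)\Big|\le M_k:=\max_iy_i(k).
\end{equation}
For fixed $k$ this can be done one $i$ at a time. Of the two increments
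$\pm y_i(k)-a_i(k)$, one is non-negative and one is non-positive, and they differ
by at most $2M_k$. So one of them keeps the partial sum in $[-M_k,M_k]$.

Next let $N=\{1,\ldots,n\}\times\{\pm1\}$ and
$N_i=\{(k,\epsilon_i(k)):k\le n\}$. Let $\rho_i(S)$ be the sum of the
$|S\cap N_i|$ largest singular values of $A_i$. This function is submodular and
increasing, so the vectors in $B(\rho_i)$ are non-negative, and they are weakly
majorised by $\alpha_i$. The greedy vectors are the permutations of $\alpha_i$
supported on $N_i$. Regard $y_i$ as an element of $B(\rho_i)$ supported on $N_i$.
Lemma \ref{lem:round}(c), applied to $\sum_iy_i$, gives $x_i\in B(\rho_i)$ and
greedy vectors $v_i$ such that $\eta=\sum_i(v_i-y_i)$ satisfies
\[
|\eta|\le\max_i\max(v_i,x_i)\qquad\text{at each point of }N.
\]
The sum of any $2r$ entries of $|\eta|$ is thus at most the sum of the $2r$
largest entries among two copies of all the $\alpha_i$, which is $2w_r$.

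Let $D_i$ have diagonal entries $v_i(k,1)-v_i(k,-1)$. It has the same singular
values as $A_i$. By \eqref{eq:signs}, the $k$th diagonal entry of
$\sum_iD_i-\diag(\gamma)$ has modulus at most $|\eta(k,1)|+|\eta(k,-1)|+M_k$.
Any $r$ of the $M_k$ add up to at most $w_r$. So the $r$ largest singular values
of $\sum_iD_i-\diag(\gamma)$ add up to at most $3w_r$, and Mirsky's inequalities
\cite{M} finish the proof.
\end{proof}

\section{Limits of the results}\label{sec:limits}

\emph{The constants.}
Let $A_1,\ldots,A_n$ be the projections onto $n$ linearly independent, nearly
parallel lines in $\C^n$. Their sum is invertible, and its norm is as close to
$n$ as we like. Suppose that \eqref{eq:maind} always holds with an integer
$d\ge1$ and a constant $C$, and take $n=d(r-1)+1$. Then $\sum_iD_i$ must have at
least $r$ non-zero entries, so its norm is at most $n-r+1$. Hence
$C\ge n/(n-r+1)$. Letting $r\to\infty$, we see that no constant works for $d=1$,
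and that $C\ge d/(d-1)$ for $d\ge2$.

The projections onto the $n+1$ vertex directions of a regular simplex in $\R^n$
add up to $(1+1/n)I$. Among $n+1$ commuting rank-one projections on $\C^n$, two
coincide, so their sum has norm at least $2$. The constant $1$ in
Theorem \ref{th:two}(a) is therefore sharp, and the constant in
Theorem \ref{th:lower} cannot be less than $2$.

The best constant in \eqref{eq:main} thus lies in $[2,3]$, and the best one in
Theorem \ref{th:lower} lies in $[2,4]$. We have not determined them, nor the
best constant in Theorem \ref{th:two}(b).

\medskip\noindent
\emph{Exact transference is false.}
For every $0<p<1$ there is a symmetric $p$-norm on vectors that does not induce
a $p$-norm on matrices. For $x\in\C^4$ put
\[
\Phi(x)^p=\min\Big\{\sum_{|S|=2}c_S^p:\ c_S\ge0,\ \
|x|\le\sum_{|S|=2}c_S\mathbf 1_S\Big\}.
\]
Then $\Phi$ is homogeneous, permutation invariant and increasing in $|x|$, and
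$\Phi(x+y)^p\le\Phi(x)^p+\Phi(y)^p$. Two pairs of lines, at angles $60^\circ$ and
$90^\circ$, give rank-two projections $P,Q$ on $\C^2\oplus\C^2$ with
$\sigma(P+Q)=x=(\frac32,1,1,\frac12)$. We have
$\Phi(\sigma(P))^p+\Phi(\sigma(Q))^p\le2$, and we claim that $\Phi(x)^p>2$.

Any cover of $x$ has $\sum c_S\ge2$. If all $c_S\le1$, then $\sum c_S^p\ge2$, and
equality would make $x$ a sum of two indicators. If some $c_S>1$, then one of the
first three coordinates lies outside $S$, and covering it costs at least $1$
more. This proves the claim.

\medskip\noindent
\emph{The concave inequalities do not suffice.}
Given $C$ and $d$, we construct sequences $\alpha_i,\gamma$ that satisfy the
inequalities \eqref{eq:concave} in place of singular values, although no sum
$\delta$ of rearrangements of the $\alpha_i$ has $\gamma(dk)\le C\delta^*(k)$ for
all $k$.

Let $u_x$ consist of $x$ terms equal to $1/x$. Take an integer $q>8Cd$ and a
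multiple $L$ of $4d$ with $L\ge4C$. Let $\gamma$ be the concatenation of
$u_{L^2},u_{L^4},\ldots,u_{L^{2q}}$. The summands are
$u_{L^3},u_{L^5},\ldots,u_{L^{2q-1}}$, together with $L^{2q}$ sequences that have
the single non-zero term $L^{-2q}$.

On a finite set of points, $f$ is a non-negative combination of functions
$\min(\cdot,h)$, so it is enough to check \eqref{eq:concave} for these. The
sequence $u_x$ contributes $w(x)=\min(1,hx)\min(1,K/x)$, and the left-hand side
is at most $\sum_rw(L^{2r})$. The one-term summands together contribute
$\min(1,hL^{2q})$, which covers the largest term $w(L^{2r_0})$. Since $w$ is
unimodal, $w(L^{2r})$ is at most $w(L^{2r+1})$ for $r<r_0$, and at most
$w(L^{2r-1})$ for $r>r_0$. So \eqref{eq:concave} holds.

Now suppose that $\gamma(dk)\le C\delta^*(k)$ for all $k$, and let $z$ be the
part of $\delta$ coming from the one-term summands. For each $r\le q$, at least
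$L^{2r}/d$ terms of $\delta$ are at least $L^{-2r}/C$. The summands
$u_{L^{2s+1}}$ with $s<r$ occupy at most $L^{2r}/(2d)$ positions. Those with
$s\ge r$ contribute at most $L^{-2r}/(2C)$ to any position. Therefore
$z^*(L^{2r}/(2d))\ge L^{-2r}/(2C)$ for every $r\le q$, and
\[
1=\sum_kz^*(k)\ge\sum_{r=1}^q\frac{L^{2r}-L^{2r-2}}{2d}\cdot\frac{L^{-2r}}{2C}
\ge\frac q{8Cd}>1,
\]
a contradiction.

\end{document}
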